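\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\gap}{\operatorname{gap}}

\begin{document}

\title{Universality and breakdown of multi-scaling\\ for coalescing particles in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact large time asymptotics of the $n$-point density function for coalescing
random walks on $\Z$ with general jumps and any reaction rate. For $n\ge4$ the Brownian
multi-scaling law holds if and only if the jumps have $n-1$ moments. For heavier power tails of
finite variance we identify the exponents that replace it.
\end{abstract}

\section{Introduction and statement of the main result}\label{s1}

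In one dimension the reaction $A+A\to A$ leaves the surviving particles strongly
anti-correlated. A renormalization group calculation for lattice models with finite reaction
rates \cite{MRZ} predicts that the probability of finding $n$ particles in a fixed region decays
like $t^{-\alpha(n)}$, where
\[
\alpha(n)=\frac n2+\frac N2,\qquad N=\frac{n(n-1)}2 .
\]
Munasinghe, Rajesh, Tribe and Zaboronski \cite{MRTZ} proved this for instantly coalescing Brownian
motions. For a class of initial conditions, for $|y_i|\le L\sqrt t$ and $t\ge t_0$, they bounded the
$n$-point density by
\begin{equation}\label{old}
C_1\,|\Delta(y)|\,t^{-\alpha(n)}\le\rho_n(y;t)\le C_2\,|\Delta(y)|\,t^{-\alpha(n)},
\qquad \Delta(y)=\prod_{i<j}(y_j-y_i).
\end{equation}
Tribe and Zaboronski \cite{TZ} then showed that the system started from every point of $\R$ (the
maximal entrance law) is a Pfaffian point process. We write $\rho_n^B$ for its densities. They
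deduced an exact asymptotic for $|y|=o(\sqrt t)$, with a constant given by a Pfaffian.

Both proofs need particles that cannot pass one another without reacting. The aim of this paper is
to prove an exact asymptotic without that assumption, and to find out when the exponent
$\alpha(n)$ is correct.

Let $\xi$ be an integer valued random variable with mean zero and variance
$\sigma^2\in(0,\infty)$, whose support generates $\Z$. Particles jump independently at rate
$\sigma^{-2}$, with steps distributed as $\xi$. Each pair sharing a site merges at rate
$\lambda\in(0,\infty]$, where $\lambda=\infty$ means instantly. Let $\rho_n(y;t)$ be the expected
number of ordered $n$-tuples of distinct particles at $y_1,\dots,y_n$ at time $t$. Here $y\in\Y$,
where $\Y=\Z^n$ if $\lambda<\infty$, and $\Y$ is the set of points of $\Z^n$ with distinct
coordinates if $\lambda=\infty$. Initial conditions have finitely many particles per site. We call
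one \emph{spread} if, whenever $a<b$, the interval $[aM,bM]$ contains a particle for all large $M$.

Under $P_y$ let $S=(S^1,\dots,S^n)$ be independent walks started from $y$, with jump rate
$\sigma^{-2}$ and the reversed steps $-\xi$. Let $\tau_{ij}$ be the first time that
$\lambda\int_0^t\I(S^i_u=S^j_u)\,du$ exceeds an independent exponential variable of mean one (the
first meeting time if $\lambda=\infty$). Set $\tau=\min_{i<j}\tau_{ij}$ and
\[
m_y(t)=E_y[\,|\Delta(S_t)|;\tau>t],\qquad W(y)=\prod_{i<j}(1+|y_i-y_j|).
\]
We write $|y|=\max|y_i|$ and $\gap(y)=\min_{i<j}|y_i-y_j|$. Our moment condition is
\[
(M_n)\qquad E|\xi|^{n-1}<\infty\ \text{ if }n\ge4,\qquad
E|\xi|^{q}<\infty\text{ for some }q>2\ \text{ if }n=3 .
\]
For $n\le2$ nothing beyond finite variance is required.

\begin{Theorem}\label{T1}
Assume $(M_n)$. Then $V(y)=\lim_{t\to\infty}m_y(t)$ exists, $V/W$ is bounded away from $0$ and
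$\infty$ on $\Y$, and $V(y)/|\Delta(y)|\to1$ as $\gap(y)\to\infty$.

(i) There is $C<\infty$ such that $\rho_n(y;t)\le CV(y)t^{-\alpha(n)}$ for all initial
conditions, all $y\in\Y$ and all $t\ge1$.

(ii) For every spread initial condition and every $L$, uniformly over $y\in\Y$ with
$|y|\le L\sqrt t$,
\begin{equation}\label{main}
\rho_n(y;t)=(1+o(1))\,R_n(y/\sqrt t)\,V(y)\,t^{-\alpha(n)}\qquad\text{as }t\to\infty .
\end{equation}
The function $R_n$ does not depend on $\xi$, $\lambda$ or the initial condition. It is the
continuous, strictly positive extension to $\R^n$ of $\rho^B_n(x;1)/|\Delta(x)|$, and
\begin{equation}\label{const}
R_n(0)=2^{-n(n-1)/2}\prod_{k=1}^n\frac1{\Gamma(k/2)} .
\end{equation}
\end{Theorem}

By (i) and dominated convergence, (\ref{main}) also holds for random initial conditions that are
almost surely spread. This includes every non-zero stationary ergodic one. For a finite set $A$ with
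$A^n\cap\Y\neq\emptyset$, Bonferroni's inequalities and (\ref{upper}) below give
\[
P[\text{$A$ holds exactly $n$ particles at time $t$}]\sim
\frac{R_n(0)}{n!}\,t^{-\alpha(n)}\sum_{y\in A^n\cap\Y}V(y),
\]
which is the prediction of \cite{MRZ}. The thinning relation \cite[Section 2.1]{TZ} carries
(\ref{main}) over to annihilating particles with Poisson initial data, with an extra factor
$2^{-n}$. In appendix \ref{appB} we check that (\ref{main}) holds with $V=|\Delta|$ for coalescing
Brownian motions, so that (\ref{old}) becomes an equivalence over its whole range.

The next result shows that $(M_n)$ is necessary for $n\ge4$, and describes what happens without it.

\begin{Theorem}\label{T2}
Assume only that $\xi$ has finite variance. Fix $y\in\Y$ and a spread initial condition.

(i) If $E|\xi|^{n-1}=\infty$ then $t^{\alpha(n)}\rho_n(y;t)\to\infty$.

(ii) If $P[|\xi|>x]=x^{-\beta+o(1)}$ as $x\to\infty$, with $2\le\beta<\infty$, then
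\[
\rho_n(y;t)=t^{-\alpha_\beta(n)+o(1)},\qquad
\alpha_\beta(n)=\frac n2+\frac12\sum_{k=0}^{n-1}\min(k,\beta).
\]

(iii) For $n=3$ one always has $\rho_3(y;t)=t^{-\alpha(3)+o(1)}$.
\end{Theorem}

Thus the exponents are quadratic in $n$ up to $n=\beta+1$ and linear afterwards, even though the
diffusive scaling limit is the same for every $\beta$.

The key observation is that the reflection argument of Karlin and McGregor \cite{KM} still computes
the expectation of any \emph{antisymmetric} function of the surviving walks, even when they can
cross. What has to be shown is that crossings rarely change the sign of $\Delta(S)$ once the walks
are far apart.

The exact formulae for this problem, including the recent ones in \cite{GPTZ,Sn}, concern instant
reactions and nearest neighbour or continuous motion. Asymptotics of $\rho_n$ are also known on
$\Z^2$ \cite{LTZ}, and for walks on $\Z$ attracted to a stable law of index at most one \cite{Yu}.
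The method of those papers needs transience or marginal recurrence. For general walks on $\Z$,
convergence on the scale $\sqrt t$ is known for instant reactions \cite{NRS}, but it does not
resolve $\rho_n$ at bounded distances.

Walks killed as soon as their \emph{order} changes were treated by Eichelsbacher and K\"onig
\cite{EK} and by Denisov and Wachtel \cite{DW1}. Walks killed only at a collision are mentioned in
\cite{EK} as an open topic. Condition $(M_n)$ for $n\geq3$ and the recursion (\ref{rec}) are modelled
on \cite{DW1}. The big jump mechanism behind Theorem \ref{T2}, and the analogous exponents for
ordered walks, appear in \cite{DW1,DW2}; they are proved in \cite{DW2} for $n-2<\beta<n-1$. Tracing
particles back to an intermediate time is the method of \cite{BK,MRTZ,LTZ}.

We do not determine the exact moment condition for (\ref{main}) when $n=3$, nor the factor
$t^{o(1)}$ in Theorem \ref{T2}. Stable indices in $(1,2)$, a problem raised in \cite{Yu}, are not
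covered.

\section{Proof of the main result}\label{s2}

Constants $C,c$ may depend on $n$, $\lambda$ and the law of $\xi$, and may change from line to line.
We use the following facts about Brownian particles. Let $G_r$ be the heat kernel and
$G^{KM}_r(x,w)=\det[G_r(x_i,w_j)]$. For increasing $x,w$ this is the transition density of
non-intersecting Brownian motions, and \cite[Lemma 1]{MRTZ} states that
\begin{equation}\label{KM}
c_n\prod_iG_r(x_i,w_{n+1-i})\le\frac{G_r^{KM}(x,w)}{\Delta(x/\sqrt r)\Delta(w/\sqrt r)}
\le c_n\prod_iG_r(x_i,w_i),
\end{equation}
where $c_n^{-1}=\prod_{k=1}^{n-1}k!$. (The product is printed there with upper limit $n$; the value
given here is the Harish-Chandra--Itzykson--Zuber constant for normalized Haar measure.) Hence
\[
d_r(x,w)=\frac{\Delta(w)G^{KM}_r(x,w)}{n!\,\Delta(x)}
\]
extends continuously to all $x\in\R^n$ and is a probability density in $w$. The operators
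$D_rg(x)=\int d_r(x,w)g(w)\,dw$, with $D_0g=g$, act on symmetric functions as the semigroup of
Dyson's Brownian motion.

The maximal entrance law is the increasing limit of finite coalescing Brownian systems whose starting
points become dense. Its densities satisfy $\rho^B_n(x;r)=r^{-n/2}\rho^B_n(x/\sqrt r;1)$, and they are
bounded and continuous off the diagonals \cite[Section 2.3 and Theorem 2]{TZ}. By (\ref{old}), the
ratio $R=\rho^B_n(\cdot\,;1)/|\Delta|$ is bounded away from $0$ and $\infty$ on bounded sets.

The proof rests on two lemmas. The first, proved in section \ref{s3}, concerns the $n$ walks $S$.

\begin{Lemma}\label{l1}
Assume $(M_n)$.

(a) The function $V$ has the properties listed at the start of Theorem \ref{T1}, and
$V(y)=E_y[V(S_t);\tau>t]$. We may therefore define a Markov process on $\Y$ by setting
$dP^V_y=V(y)^{-1}V(S_t)\I(\tau>t)\,dP_y$ on events up to time $t$.

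(b) $P_y[\tau>t]\le CW(y)t^{-N/2}$ for all $y\in\Y$ and $t>0$.

(c) If $g\in C_c^\infty(\R^n)$ is symmetric then $\|D_rg-g\|_\infty\le C_gr$, and
\[
\sup_{y\in\Y,\ u\le t}\left|E^V_y\,g(S_u/\sqrt t)-D_{u/t}\,g(y/\sqrt t)\right|\to0
\qquad\text{as }t\to\infty .
\]
\end{Lemma}

The second, proved in section \ref{s4}, concerns the particle system and needs only finite variance.

\begin{Lemma}\label{l2}
(a) For all initial conditions, $\rho_n(y;t)\le Ct^{-n/2}$ for $t\ge1$.

(b) Let $O\subset\Z$ be a union of $n$ finite intervals, and let $\Omega_O$ be the event that
$S_u\in O^n$ for all $u\le s$. For all initial conditions and $t-s\ge1$,
\begin{align*}
\rho_n(y;t)&\le E_y[\rho_n(S_s;t-s);\tau>s],\\
\rho_n(y;t)&\ge E_y\Big[\rho_n(S_s;t-s)-(|O|+4n\sqrt s)\sup_z\rho_{n+1}(S_s,z;t-s);\
\tau>s,\ \Omega_O\Big].
\end{align*}

(c) For a spread initial condition and $\phi\in C_c(\R^n)$,
\[
\sum_y\phi(y/\sqrt t)\rho_n(y;t)\to\int\phi(x)\rho^B_n(x;1)\,dx .
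\]
\end{Lemma}

\paragraph{The upper bound.}
Take $s=t/2$ in Lemma \ref{l2}(b) and use Lemma \ref{l2}(a). For $t\ge2$ this gives
\begin{equation}\label{basic}
\rho_n(y;t)\le Ct^{-n/2}P_y[\tau>t/2].
\end{equation}
Apply this to $n$ and to $n+1$ points, in the second case ignoring reactions with the last walk.
Lemma \ref{l1}(b) then yields
\begin{equation}\label{upper}
\rho_n(y;t)\le CV(y)t^{-\alpha(n)},\qquad \rho_{n+1}(y,z;t)\le CV(y)t^{-\alpha(n)-1/2}.
\end{equation}
For $1\le t\le2$ these follow from Lemma \ref{l2}(a). This proves (i).

\paragraph{An approximate mean value property.}
Set $f_t(y)=t^{\alpha(n)}\rho_n(y;t)/V(y)$, a symmetric function bounded uniformly in $t\ge1$. Fix
$x\in\R^n$ and points $y=y(t)\in\Y$ with $y/\sqrt t\to x$. Let $s=\epsilon t$ with $\epsilon<1/2$.
Let $J=\bigcup_i(x_i-\eta,x_i+\eta)$ and $O=\Z\cap\sqrt t\,J$.

Choose a symmetric $g\in C^\infty_c(J^n)$ with $0\le g\le1$ and $g(x)=1$. By Lemma \ref{l1}(c),
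\[
|E^V_wg(S_u/\sqrt t)-g(w/\sqrt t)|\le C_g\epsilon+o(1)
\]
uniformly in $w\in\Y$ and $u\le s$. Use this at time zero and at the exit time from $O^n$ to get
\[
1-C_g\epsilon-o(1)\le E^V_yg(S_s/\sqrt t)\le P^V_y[\Omega_O]+C_g\epsilon+o(1).
\]
Now divide Lemma \ref{l2}(b) by $V(y)t^{-\alpha(n)}$ and use (\ref{upper}). We obtain
\begin{equation}\label{mvp}
\limsup_{t\to\infty}\left|f_t(y)-(1-\epsilon)^{-\alpha(n)}E^V_yf_{t-s}(S_s)\right|\le\omega(\epsilon),
\end{equation}
where $\omega(\epsilon)=C\inf_\eta(C_g\epsilon+\eta+\sqrt\epsilon)$. This tends to zero with
$\epsilon$, and depends on $x$ but not on the points $y(t)$.

\paragraph{Separated points.}
Suppose that the $x_i$ are distinct. Multiply (\ref{mvp}) by the bounded quantity $V(y)t^{-N/2}$. It
then compares $t^{n/2}\rho_n(y;t)$ with $t^{n/2}E_y[\rho_n(S_s;t-s);\tau>s]$. By Lemma \ref{l2}(a),
dropping the condition $\tau>s$ costs at most $CP_y[\tau\le\epsilon t]$. By Donsker's theorem this
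vanishes as $t\to\infty$ and then $\epsilon\to0$. The local central limit theorem and Lemma
\ref{l2}(a),(c) give
\[
t^{n/2}E_y\rho_n(S_s;t-s)\to\int\prod_iG_\epsilon(x_i,w_i)\,\rho^B_n(w;1-\epsilon)\,dw .
\]
As $\epsilon\to0$ the right side tends to $\rho_n^B(x;1)$. Since $V(y)t^{-N/2}\to|\Delta(x)|$, we have
shown that $f_t(y)\to R(x)$.

\paragraph{General points.}
Now let $x$ be arbitrary. By Lemma \ref{l1}(c), the symmetrized law of $S_s/\sqrt t$ under $P^V_y$
converges weakly to $d_\epsilon(x,w)\,dw$, which does not charge the diagonals. The previous
paragraph, the bound on $f$ and the extended continuous mapping theorem give
\[
E^V_yf_{t-s}(S_s)\to\int d_\epsilon(x,w)\,R(w/\sqrt{1-\epsilon})\,dw .
\]
This limit depends only on $x$ and $\epsilon$. Letting $\epsilon\to0$ in (\ref{mvp}), we see that
$f_t(y)$ has a limit $R_n(x)$, the same for every choice of $y(t)$ with $y/\sqrt t\to x$.
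Convergence along all such choices forces $R_n$ to be continuous and the convergence to be locally
uniform. Off the diagonals $R_n=R$, so $R_n>0$ everywhere. This proves (\ref{main}). The value
(\ref{const}) is computed in appendix \ref{appA}.

\section{Proof of Lemma \ref{l1}, the non-collision estimates}\label{s3}

\paragraph{Reflection and division.}
If $F$ is antisymmetric and $F(S_t)$ is integrable, then $x\mapsto E_xF(S_r)$ is antisymmetric, and so
vanishes at $x=S_\tau$. By the strong Markov property,
\begin{equation}\label{refl}
E_y[F(S_t);\tau>t]=E_yF(S_t).
\end{equation}
Under $(M_n)$, $E_y\Delta(S_t)$ is an antisymmetric polynomial in $y$ with the same leading part as
$\Delta$, so it equals $\Delta(y)$. Hence $M_t=\Delta(S_t)\I(\tau>t)$ is a martingale, and
$m_y(t)=E_y|M_t|$ increases from $|\Delta(y)|$ to a limit $V(y)\le\infty$. By monotone convergence,
$V(y)=E_y[V(S_t);\tau>t]$.

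Let $v$ be smooth and antisymmetric on $\R^n$. Take the divided difference of $v$ at the nodes
$x_1,\dots,x_k$ in its $k$th variable, for every $k$. All terms with a repeated argument vanish, and
the one that remains is $v(x)/\Delta(x)$. The Hermite--Genocchi formula for divided differences
therefore gives
\begin{equation}\label{div}
\frac{v(x)}{\Delta(x)}=c_n\,E\left[(\partial_2\partial_3^2\cdots\partial_n^{n-1}v)
(\Theta_1,\dots,\Theta_n)\right].
\end{equation}
Here $\Theta_k$ is a convex combination of $x_1,\dots,x_k$, with weights uniform on the simplex and
independent for different $k$. In particular $v/\Delta$ is bounded by the derivatives of $v$ of order
$N$, uniformly on $\R^n$.

\paragraph{Three elementary bounds.}
First, the local central limit theorem gives
\begin{equation}\label{anti}
P_y[\gap(S_t)\le r]\le C(1+r)t^{-1/2}.
\end{equation}

Second, put $Z=(S_t-S_0)/\sqrt t$ and $H_t=\prod_k(1+|Z_k|)^b$, where $b\ge2$ and
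$E|\xi|^b<\infty$. For $\theta\in(0,1)$, $t\ge1$ and any event $A$,
\begin{equation}\label{mom}
E[H_t;A]\le C_{\theta,b}\,(P[A]^\theta+e_t),\qquad e_t=t^{1-b/2}E[|\xi|^b;|\xi|>\sqrt t].
\end{equation}
To see this, write $Z_k=Z_k'+Z_k''$, the compensated sums of the jumps of size at most $\sqrt t$ and of
the larger jumps. Rosenthal's inequality bounds the $p$th absolute moment, $p\ge2$, of a centred
compound Poisson variable with L\'evy measure $\mu$ by
$C_p[(\int z^2d\mu)^{p/2}+\int|z|^pd\mu]$. So every moment of $Z'_k$ is bounded uniformly in $t$, and
$E|Z_k''|^b\le Ce_t$. Now expand
\[
H_t\le C\prod_k\left((1+|Z_k'|)^b+|Z_k''|^b\right).
\]
By independence in $k$, each term containing some $Z''_k$ has mean at most $Ce_t$. H\"older's
inequality deals with the remaining term.

Third, let $W_\ell(y)=\prod_{i<j}(\ell+|y_i-y_j|)$. Then
\begin{equation}\label{sub}
W_\ell(y+z)\le W_\ell(y)\prod_k(1+|z_k|/\ell)^{n-1}.
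\end{equation}

\paragraph{The lower bound on $V$.}
We claim that $V\ge cW$ on $\Y$. If $\lambda=\infty$ then $V\ge|\Delta|\ge2^{-N}W$. If
$\lambda<\infty$, choose $z\in\{0,\dots,n-1\}^n$ so that $y+z$ has distinct coordinates. With
probability at least $c$ we have $S_1=y+z$ and $\tau>1$. So $m_y(1)\ge c|\Delta(y+z)|\ge cW(y)$.

\paragraph{Part (b) follows from $V\le CW$.}
Split according to whether $\gap(S_t)>\eta\sqrt t$, and apply (\ref{anti}) from time $t/2$:
\[
P_y[\tau>t]\le(\eta\sqrt t)^{-N}m_y(t)+C(\eta+t^{-1/2})P_y[\tau>t/2].
\]
Let $a(t)=\sup_yt^{N/2}P_y[\tau>t]/W(y)$, which is at most $t^{N/2}$. For a small fixed $\eta$ and all
large $t$ we get $a(t)\le C+a(t/2)/2$. Hence $a$ is bounded.

It remains to prove $V\le CW$, the limit $V/|\Delta|\to1$ and part (c). For (c) we shall also prove
\begin{equation}\label{unif}
\sup_{y\in\Y}\left(1-m_y(t)/V(y)\right)\to0\qquad\text{as }t\to\infty .
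\end{equation}
When $n=1$ we have $V=m_y=1$.

\paragraph{Two walks.}
The difference $Y=S^2-S^1$ is a symmetric irreducible walk of finite variance, with generator
$\mathcal L$ say. Its potential kernel \cite[Sections 28--29]{Sp}, suitably normalized, is a function
$h_0$ with $h_0(0)=0$, $h_0>0$ elsewhere, $h_0(u)\sim|u|$ at infinity, and
$\mathcal Lh_0=\kappa_0\I_{\{0\}}$ for some $\kappa_0>0$. Put $h=h_0+\kappa_0/\lambda$. Then
$h(Y_t)\I(\tau_{12}>t)$ is a martingale.

For $n=2$ it follows that $m_y(t)\le Ch(y_2-y_1)\le CW(y)$. So, assuming only finite variance,
\begin{equation}\label{pair}
P_y[\tau_{12}>t]\le C(1+|y_2-y_1|)\,t^{-1/2}.
\end{equation}
Since $|h(u)-|u||\le\epsilon h(u)+C_\epsilon$, we get
\[
|h(y_2-y_1)-m_y(t)|\le\epsilon h(y_2-y_1)+C_\epsilon P_y[\tau>t].
\]
Thus $V(y)=h(y_2-y_1)$, and (a), (b) and (\ref{unif}) hold for $n=2$.

\paragraph{Well separated walks.}
Let $n\ge3$. Fix $q>2$ with $q\ge n-1$ and $E|\xi|^q<\infty$, and take $b=q$ in $H_t$. We show that for
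some $\delta\in(0,1/2)$,
\begin{equation}\label{sep}
m_y(t)\le(1+Ct^{-\delta})|\Delta(y)|\qquad\text{whenever }t\ge1\text{ and }\gap(y)\ge t^{1/2-\delta}.
\end{equation}
Let $A_{ij}$ be the event that $\tau_{ij}>t$ and that $Y=S^j-S^i$ has opposite signs at times $0$ and
$t$. If $M_t$ and $M_0$ have opposite signs then some $A_{ij}$ occurs. Since $M$ is a martingale,
\begin{equation}\label{cross}
m_y(t)-|\Delta(y)|\le2\sum_{i<j}E_y[|\Delta(S_t)|;A_{ij}].
\end{equation}
Choose $\kappa\in(0,1/4)$ with $1-q(1/2-2\kappa)\le-\kappa$. On $A_{ij}$, one of the following holds.
\begin{itemize}
\item $|Y_t|\le t^{1/2-\kappa}$. By (\ref{anti}) this has probability at most $Ct^{-\kappa}$.
\item $Y$ makes a jump larger than $t^{1/2-2\kappa}$ by time $t$. By Markov's inequality this has
probability at most $Ct^{-\kappa}$.
\item $Y$ enters $[-t^{1/2-2\kappa},t^{1/2-2\kappa}]$ by time $t$, while $|Y_t|>t^{1/2-\kappa}$ and
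$\tau_{ij}>t$. Optional stopping for $h(Y)\I(\tau_{ij}>\cdot)$ at the entrance time bounds this
probability by $Ct^{1/2-2\kappa}/t^{1/2-\kappa}$.
\end{itemize}
Hence $P_y[A_{ij}]\le Ct^{-\kappa}$. The assumption on $\gap(y)$ gives
$|\Delta(S_t)|\le t^{N\delta}|\Delta(y)|H_t$. By (\ref{mom}) with $\theta=1/2$, the right side of
(\ref{cross}) is at most
\[
Ct^{N\delta}\,(t^{-\kappa/2}+t^{1-q/2})\,|\Delta(y)|.
\]
So (\ref{sep}) holds if $(N+1)\delta\le\min(\kappa/2,\,q/2-1)$.

\paragraph{Arbitrary starting points.}
Let $s=\eta^{-2}t^{1-2\delta}$, so that $\eta\sqrt s=t^{1/2-\delta}$. By (\ref{anti}), (\ref{mom}) and
(\ref{sub}), for a small fixed $\eta$, all large $t$ and all $x$,
\[
E_x\left[W_{\sqrt s}(S_s);\ \gap(S_s)<t^{1/2-\delta}\right]\le\tfrac12W_{\sqrt s}(x).
\]
Let $k=\lfloor\eta^2t^\delta\rfloor$, so that $ks\le t^{1-\delta}$. Let $\nu$ be the first of the times
$s,2s,\dots,ks$ at which $\gap(S)\ge t^{1/2-\delta}$, with $\nu=\infty$ if there is none. We have
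$m_x(t)\le Ct^{N/2}W(x)$ by (\ref{mom}) and (\ref{sub}). Iterating the last display gives
\[
E_y[|M_t|;\nu=\infty]\le Ct^{N/2}\,2^{-k}\,W_{\sqrt s}(y)\le Ct^{-\delta}W(y).
\]
On $\{\nu<\infty\}$ apply (\ref{sep}) at time $\nu$. As $|M|$ is a submartingale,
$E_y[|M_\nu|;\nu<\infty]\le m_y(t^{1-\delta})$. Therefore, for all $t\ge t_0$,
\begin{equation}\label{rec}
m_y(t)\le(1+Ct^{-\delta})\,m_y(t^{1-\delta})+Ct^{-\delta}W(y).
\end{equation}
Iterate along $t_j=t^{(1-\delta)^{-j}}$, for which $\sum_jt_j^{-\delta}\le Ct^{-\delta}$. This gives
$V(y)\le(1+Ct^{-\delta})m_y(t)+Ct^{-\delta}W(y)$. Taking $t=t_0$ shows that $V\le CW$, and then
\[
0\le V(y)-m_y(t)\le Ct^{-\delta}W(y)\qquad\text{for }t\ge t_0 .
\]
This implies (\ref{unif}). Choosing $t^{1/2-\delta}=\gap(y)$ and using (\ref{sep}), it also shows that
$V/|\Delta|\to1$ as $\gap(y)\to\infty$. Parts (a) and (b) are proved.

\paragraph{Part (c).}
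Put $F=\Delta g$ and let $B$ be a Brownian motion in $\R^n$ started at $0$. Then
$D_rg(x)=EF(x+B_r)/\Delta(x)$. By (\ref{div}), $D_rg(x)$ is Lipschitz in $(r,x)$, which gives the first
claim. Next consider the antisymmetric function
\[
v(x)=EF\big(x+(S_u-S_0)/\sqrt t\big)-EF(x+B_{u/t}).
\]
Each derivative of $F$ is bounded and Lipschitz. So by Donsker's theorem each derivative of $v$ tends
to zero, uniformly in $x$ and $u\le t$. From (\ref{refl}) and (\ref{div}) we get, uniformly in $w\in\Y$
and $u\le t$,
\[
E_w[\Delta(S_u)g(S_u/\sqrt t);\tau>u]=\Delta(w)\left(D_{u/t}\,g(w/\sqrt t)+o(1)\right).
\]
Choose the sign $\pm$ so that $\pm\Delta(w)\ge0$. The variable $(V(S_u)\mp\Delta(S_u))\I(\tau>u)$ is
non-negative and has mean $V(w)-|\Delta(w)|$. Consequently
\begin{equation}\label{approx}
\left|E^V_wg(S_u/\sqrt t)-D_{u/t}\,g(w/\sqrt t)\right|
\le2\|g\|_\infty\left(1-\frac{|\Delta(w)|}{V(w)}\right)+o(1).
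\end{equation}

Fix $u_0$. By (\ref{sub}) and the bounds $cW\le V\le CW$, the laws of $S_u-y$ under $P^V_y$ are tight,
uniformly in $y$ and $u\le u_0$. With the Lipschitz property of $D_rg(x)$, this proves (c) for
$u\le u_0$. For $u>u_0$, use the Markov property and apply (\ref{approx}) at $w=S_{u_0}$. The bracket
in (\ref{approx}) has $P^V_y$-mean $1-m_y(u_0)/V(y)$. By tightness and the Lipschitz property again,
$E^V_yD_{(u-u_0)/t}\,g(S_{u_0}/\sqrt t)$ differs from $D_{u/t}\,g(y/\sqrt t)$ by $o(1)$. Let
$t\to\infty$ and then $u_0\to\infty$, using (\ref{unif}).

\section{Proof of Lemma \ref{l2}, the density estimates}\label{s4}

Label the initial particles $1,2,\dots$ and give them independent free walks $X^k$. Define a reaction
time $T_{lk}$ for each pair of free walks in the same way as $\tau_{ij}$. Particle $k$ follows $X^k$
until it dies at time
\[
\zeta_k=\min\{T_{lk}:l<k,\ T_{lk}<\zeta_l\}.
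\]
The living particles form the coalescing system. Earlier labels are not affected by later ones. So
the system increases with the initial condition, and infinite systems are increasing limits of finite
ones. It is enough to prove (a) and (b) for finite systems. We may restart the construction at any
fixed time, relabelling the particles as we please.

The reaction rate at a site increases with the number of particles there. The usual coupling, which
matches jumps and deaths site by site, therefore shows that extra killing makes the system
stochastically smaller.

\paragraph{Part (a).}
We first reduce to $n=1$, adapting \cite[Section 4]{MRTZ}. Decompose the tuples counted by $\rho_n$
according to their smallest label $k$ and its place in the tuple. Given the history of the labels up
to $k$, the later particles form a coalescing system with extra killing. Thus
\[
\rho_n(y;t)\le n\,\sup\rho_1(\cdot\,;t)\,\sup\rho_{n-1}(\cdot\,;t),
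\]
where the suprema are over positions and initial conditions.

For $n=1$ we use a standard pigeonhole argument. Run the system on $\Z/M\Z$ from $m$ particles per
site, and let $v(t)$ be the mean number per site. By monotonicity it suffices to show that
$v(t)\le Ct^{-1/2}$ for $M$ large depending on $t$, with $C$ independent of $m$. If $\lambda<\infty$,
Jensen's inequality gives $v'\le-\lambda v(v-1)/2$. So in all cases $v(1)\le1+2/\lambda$.

Given $\ell\le M$, cut the circle into at most $2M/\ell$ arcs of at most $\ell$ sites. Pair up the
particles within each arc, leaving at most one over per arc. By (\ref{pair}) there is a constant $K$
such that the free walks of each pair react within time $K\ell^2$ with probability at least $1/2$.
When they do, at least one of the two particles is dead by that time. Hence
\[
v(t+K\ell^2)\le\frac34\,v(t)+\frac1{2\ell}.
\]
Five applications with $\ell=2^j$ give $v(t+5K4^j)\le v(t)/4+2^{1-j}$. By induction
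$v(1+5K4^j)\le C2^{-j}$, and $v$ is decreasing. This proves (a).

\paragraph{Part (b).}
Restart at time $t-s$. By time reversal, $n$ free walks go from $x$ to $y$ in time $s$ without
reacting with probability $P_y[S_s=x,\tau>s]$. The same identity holds if both sides require the
walks to stay in $O$. A tuple alive at time $t$ was alive at time $t-s$ and has had no internal
reaction, which gives the upper bound.

Conversely, suppose that a tuple alive at time $t-s$ stays in $O$ and has no internal reaction. Then
it survives, unless the free walk of some other particle alive at time $t-s$ visits $O$. Given the
configuration at time $t-s$, those walks are independent of the tuple. The lower bound follows from a
union bound and Doob's inequality, since
\[
\sum_zP[\text{a free walk from $z$ visits $O$ by time $s$}]
\le|O|+2n\,E\sup_{u\le s}|X_u-X_0|\le|O|+4n\sqrt s .
\]

\paragraph{Finitely many particles.}
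Suppose that the starting points of finitely many free walks, divided by $\sqrt t$, converge. We claim
that the rescaled walks and the times $T_{lk}/t$ converge jointly to Brownian motions and their
meeting times.

Realize Donsker's theorem as an almost sure limit. A reaction requires a meeting, so $T_{lk}/t$ is
asymptotically no smaller than the Brownian meeting time. On the other hand, the two walks come within
$\eta\sqrt t$ of each other no later than that rescaled time, once $t$ is large. By (\ref{pair}) they
then react within a further time $\epsilon t$, except with probability
$C\eta\epsilon^{-1/2}+o(1)$. Letting $\eta\to0$ proves the claim.

If the limiting starting points are distinct, the Brownian meeting times are almost surely distinct
and differ from any given time. The formula for $\zeta_k$ then shows that the rescaled system at a
fixed time converges to coalescing Brownian motions.

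\paragraph{Part (c).}
The argument is of the kind used in \cite{NRS}. We may take $\phi\ge0$, supported in $[-L,L]^n$. Let
$\Phi$ be the sum of $\phi(\cdot/\sqrt t)$ over ordered tuples of distinct particles at time $t$. It is
increasing in the configuration, and $E\Phi^2\le C$ by (a). Let $I(r)=\int\phi(x)\rho^B_n(x;r)\,dx$.
This is the supremum of the corresponding means over all finite Brownian systems run for time $r$.

A spread initial condition contains, after rescaling, approximations to any finite set. So
$\liminf E\Phi\ge I(1)$.

For the reverse inequality, restart at time $\epsilon t$, labelling the particles in
$[-K\sqrt t,K\sqrt t]$ first, where $K>L$. Let $\Omega$ be the event that there are at most $m$ of
these, that they are at least $\sqrt t/m$ apart, and that the free walk of no other particle lies in
$[-L\sqrt t,L\sqrt t]$ at time $t$. Part (a) for $n=1,2$ and Chebyshev's inequality give
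\[
\limsup_tP[\Omega^c]\le C_\epsilon\left(\frac Km+\frac1{K-L}\right).
\]
By the previous paragraph and compactness, $\limsup E[\Phi;\Omega]\le I(1-\epsilon)$. Also
$E[\Phi;\Omega^c]\le CP[\Omega^c]^{1/2}$. Let $m\to\infty$, then $K\to\infty$, then $\epsilon\to0$.

\section{Proof of Theorem \ref{T2}, the effect of large jumps}\label{s5}

\paragraph{A Karlin--McGregor lower bound.}
We show that for every spread initial condition there is $c>0$ such that, for large $t$,
\begin{equation}\label{low}
\rho_n(y;t)\ge c\,t^{-\alpha(n)}\,E_y\left[|\Delta(S_1)|;\ \tau>1,\ |S_1|\le\sqrt{t-1}\right].
\end{equation}
Put $s=t-1$. Discard all initial particles except for $n$ of them, at sites $a_j$ with
$a_j/\sqrt s\to j$. Let $F(w)=\det[\I(w_i=a_j)]$, and let $p_s$ be the law of the displacement of one
particle. By time reversal and (\ref{refl}),
\[
\rho_n(y;t)\ge E_y[|F(S_t)|;\tau>t]\ge E_y\left[\,\big|\det[p_s(S_1^i-a_j)]\big|;\ \tau>1\right].
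\]
Let $\Psi(\theta)=\sigma^{-2}(1-Ee^{i\theta\xi})$. Then $\sqrt s\,p_s(z)=k_s(z/\sqrt s)$, where
\[
k_s(x)=\frac1{2\pi}\int_{-\pi\sqrt s}^{\pi\sqrt s}e^{-i\theta x-s\Psi(\theta/\sqrt s)}\,d\theta .
\]
We have $\operatorname{Re}\Psi(\theta)\ge c\theta^2$ on $[-\pi,\pi]$ and
$s\Psi(\theta/\sqrt s)\to\theta^2/2$. By dominated convergence, $k_s$ and all its derivatives converge
uniformly to the standard normal density and its derivatives. So (\ref{div}) gives, uniformly in $x$,
\[
\det[k_s(x_i-a_j/\sqrt s)]=G^{KM}_1(x,(1,\dots,n))+o(1)\Delta(x).
\]
By (\ref{KM}) the modulus of this is at least $c|\Delta(x)|$ for $|x|\le1$ and large $s$. This proves
(\ref{low}).

\paragraph{The lower bounds.}
With positive probability, $\tau>1/2$ and $S_{1/2}$ is a fixed point with distinct coordinates. With
positive probability the first $j$ walks then jump exactly once during $[1/2,1]$, and the others stay
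still.

Take $j=1$. For large jumps $|\Delta(S_1)|\ge c|\xi|^{n-1}$. So the expectation in (\ref{low}) diverges
when $E|\xi|^{n-1}=\infty$, which proves (i). Taking $j=0$ gives the lower bound in (iii).

For (ii), let $j$ be the number of integers $k\le n-1$ with $k>\beta$, and let $\epsilon>0$ be small.
For $k\le j$, require the jump of the $k$th walk to have size in
$(t^{1/2-2k\epsilon},\,t^{1/2-(2k-1)\epsilon}]$. For large $t$ this has probability at least
$t^{-\beta/2}$ for each $k$. No reaction results, and each of the $N-\binom{n-j}2$ differences
involving these walks is at least $ct^{1/2-2n\epsilon}$. So (\ref{low}) gives
\[
\rho_n(y;t)\ge c\,t^{-\frac n2-\frac12\left[\binom{n-j}2+j\beta\right]-C\epsilon}
=c\,t^{-\alpha_\beta(n)-C\epsilon}.
\]

\paragraph{The upper bounds.}
Suppose that $b\ge2$ and $E|\xi|^b<\infty$, and put $\gamma=\sum_{k=0}^{n-1}\min(k,b)$. We prove that
\begin{equation}\label{surv}
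P_y[\tau>t]\le t^{-\gamma/2+o(1)}.
\end{equation}
Together with (\ref{basic}), this gives (iii) on taking $b=2$. It gives (ii) on letting
$b\uparrow\beta$, or on taking $b=2$ if $\beta=2$.

Let $U(x)=\prod_i(1+|x_i|)^b$ and $K\ge2$. For an arbitrary starting point $w$, put $x=w/\sqrt t$ and
$r_i=\min(1,K^{-1/2}+|x_i|)$. Order the indices so that $r_1\le\dots\le r_n$. We claim that for
$t\ge t_0(K)$,
\begin{equation}\label{onestep}
P_w[\tau>t]\le C\prod_kr_k^{k-1},
\end{equation}
with $C$ independent of $K$ and $w$. Keep only the $m$ walks with $r_i<1$, all of which have
$|x_i|\le1$. By (\ref{KM}), Brownian motions from these points avoid each other up to time one with
probability at most
\[
C|\Delta(x_1,\dots,x_m)|\le C\prod_kr_k^{k-1}.
\]
By the convergence of reaction times in section \ref{s4} and compactness, the walks obey the same bound
up to an error that tends to zero uniformly. The error can be absorbed because
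$\prod_kr_k^{k-1}\ge K^{-N/2}$. This proves (\ref{onestep}).

We have $U(S_t/\sqrt t)\le U(x)H_t$ and $U(x)\le CU(\sqrt Kx)\prod_k(K^{-1/2}/r_k)^b$. Also $e_t\to0$.
So (\ref{mom}) and (\ref{onestep}) give, for $t\ge t_1(K)$,
\begin{align*}
E_w[U(S_t/\sqrt t);\tau>t]
&\le C_{\theta,b}\,U(\sqrt Kx)\prod_k(K^{-1/2}/r_k)^b\,r_k^{\theta(k-1)}\\
&\le C_{\theta,b}\,K^{-\theta\gamma/2}\,U\big(w/\sqrt{t/K}\big).
\end{align*}
The last step uses $K^{-1/2}\le r_k\le1$. Apply this over successive time intervals of lengths
$t_1,Kt_1,K^2t_1,\dots$. Since $U\ge1$, we find
\[
\limsup_{t\to\infty}\frac{\log P_y[\tau>t]}{\log t}
\le-\frac{\theta\gamma}2+\frac{\log C_{\theta,b}}{\log K}.
\]
Letting $K\to\infty$ and then $\theta\uparrow1$ proves (\ref{surv}).

\appendix
\section{The value of $R_n(0)$}\label{appA}

Fix $a_0<\dots<a_n$. We use Brownian duality \cite[Sections 2.2--2.3]{TZ}. Under the maximal entrance
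law, the probability that all $n$ intervals $(\epsilon a_{k-1},\epsilon a_k)$ are occupied at time one
equals the probability that $n+1$ Brownian motions started from $\epsilon a$ do not meet by time one.

The first probability is the integral of $\rho^B_n(\cdot\,;1)$ over the product of the intervals, up to
an error bounded by integrals of $\rho^B_{n+1}$. By (\ref{old}) the error is of lower order in
$\epsilon$. Integrating the Vandermonde determinant row by row shows that this probability is
asymptotic to $R_n(0)\Delta(\epsilon a)/n!$.

By (\ref{KM}), the second probability is asymptotic to
$c_{n+1}\Delta(\epsilon a)E|\Delta(\mathcal N)|/(n+1)!$, where $\mathcal N$ is a standard normal vector
in $\R^{n+1}$. Mehta's integral \cite[Chapter 17]{Me} gives
$E|\Delta(\mathcal N)|=\prod_{j=1}^{n+1}j\,\Gamma(j/2)/\sqrt\pi$. Hence
\[
R_n(0)=c_n\,\pi^{-(n+1)/2}\prod_{j=1}^{n+1}\Gamma(j/2).
\]
Multiplying the identities $\Gamma(k/2)\Gamma((k+1)/2)=2^{1-k}\sqrt\pi\,(k-1)!$ over $k=1,\dots,n$ turns
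this into (\ref{const}).

\section{A note on coalescing Brownian motions}\label{appB}

Let $\rho_n$ now be the density for coalescing Brownian motions with a spread initial condition. Embed
this system in the maximal one, and call a particle new if it has no ancestor in the given initial
condition. Then $\delta_t=\rho^B_n(\cdot\,;t)-\rho_n(\cdot\,;t)\ge0$ is the density of tuples that
contain a new particle. The functions $t^{n/2}\delta_t(\sqrt t\,\cdot)$ are uniformly bounded. They
tend to zero in $L^1_{loc}$, by the lower bound argument for Lemma \ref{l2}(c).

Every ancestor of a new particle is new. So for increasing $y$,
\[
\delta_t(y)\le\int_{w_1<\dots<w_n}G^{KM}_{t/2}(w,y)\,\delta_{t/2}(w)\,dw .
\]
By (\ref{KM}) this is $o(1)|\Delta(y)|t^{-\alpha(n)}$, uniformly for $|y|\le L\sqrt t$. Since
$\rho^B_n(y;t)=R_n(y/\sqrt t)|\Delta(y)|t^{-\alpha(n)}$, formula (\ref{main}) holds with $V=|\Delta|$.

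\end{document}
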